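\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\def\epsilon{\varepsilon}
\renewcommand{\hat}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cover}{\textnormal{\textsc{Cover}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Learning Convex Partitions and Equilibria from Queries:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an oracle assigns one of $n$ labels to each point of an $m$-simplex, and that we wish to query it until every point lies within $\epsilon$ of a convex hull of equally labelled queries. Goldberg and Marmolejo-Coss\'io showed that $poly(m,n,\log\frac1\epsilon)$ queries suffice if the labels come from a partition into convex polytopes and $\min(m,n)$ is constant. They deduced a bound of the same form for computing an $\epsilon$-well-supported Nash equilibrium of an $m\times n$ game from best response queries.

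We give a short proof of these results, with better bounds. The proof analyses only the convex hulls built by the algorithm, so it holds for an arbitrary assignment of labels. A separate short argument shows that, for equilibria, polynomially many queries suffice even when neither $m$ nor $n$ is constant.
\end{abstract}

\paragraph{Keywords:} Query complexity, convex partitions, equilibrium computation

\section{Introduction}

An observer of a game may have no access to payoffs, and yet be able to ask how a player would respond to a given mixed strategy. Goldberg and Marmolejo-Coss\'io \cite{GM} asked how many such \emph{best response queries} are needed to find an $\epsilon$-well-supported Nash equilibrium ($\epsilon$-WSNE) of an $m\times n$ bimatrix game. They proved that for constant $n$ the number is polynomial in $m$ and $\log\frac1\epsilon$, even if ties are broken adversarially.

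Their proof goes through a geometric problem. The simplex $\Delta^m$ is divided into $n$ unknown convex regions, and a query at a point names a region containing it. The convex hull of the queries answered $i$ is then known to lie in region $i$. These hulls form an \emph{$\epsilon$-close labelling} once every point of the simplex is within $\epsilon$ of one of them. Most of the work in \cite{GM} goes into computing such a labelling when $m$ or $n$ is constant.

We give a short, self-contained proof of both labelling theorems and of the equilibrium theorem. The query bounds compare as follows, where $k=\binom n2$.

\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{llll}
\hline
Task & Stated in \cite{GM} & Proved here & \\
\hline
Labelling, $m$ constant & $O(n^{m^2}\log^m\frac n\epsilon)$ & $O(n^{m(m+1)/2}\log^m\frac2\epsilon)$ & Theorem \ref{thm:dim}\\
Labelling, $n$ constant & $O(m^k\log^k\frac m\epsilon)$ & $O(m^n\log^{n-1}\frac2\epsilon)$ & Theorem \ref{thm:reg}\\
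$\epsilon$-WSNE, $n$ constant & $O(m^{n^2}\log^{n^2}\frac m\epsilon)$ & $O(m^{\max(n,k)}\log^{n-1}\frac2\epsilon)$ & Theorem \ref{thm:game}\\
\hline
\end{tabular}
\end{center}

Each of our bounds implies the earlier one, except in the second row when $n\le2$. In that case the stated exponent $k<n$ is a slip, since Proposition \ref{prop:lower} shows that $\Omega(m^n)$ queries are necessary.\footnote{The proof in \cite{GM} counts $\binom mk$ faces of dimension $k$ in $\Delta^m$, whereas there are $\binom{m+1}{k+1}$. This affects neither its polynomiality claims nor its equilibrium theorem. Our comparisons refer to the arXiv version.}

\subsection{Further details}

We keep the overall plan of \cite{GM}: binary search over cross-sections for constant $m$, restriction to low-dimensional faces for constant $n$, and Kakutani's theorem for equilibria.

The analysis in \cite{GM} studies the \emph{unknown} regions. It shows that accurate labellings of two cross-sections interpolate to an accurate labelling of the slab between them, unless that slab contains a critical coordinate of the partition. This requires thickness estimates based on John's theorem, a repair phase for degenerate cross-sections, and a separate treatment of adversarial oracles in which labels are merged.

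We instead study the \emph{known} hulls. Their open neighbourhoods are $n$ convex sets, and the complement of few convex sets has few local maxima in any given direction (Lemma \ref{lem:maxima}). Whenever binary search finds an uncovered cross-section between two covered ones, such a local maximum lies between those two. This bounds the number of recursive calls, and no interpolation is needed. The unknown regions never enter the argument, so thin regions, degeneracies and ties need no attention.

Theorems \ref{thm:dim}--\ref{thm:game} rest on Lemmas \ref{lem:maxima}--\ref{lem:fixed}. Section \ref{sec:general} is an independent addition. Using only the fixed-point lemma, it finds an $\epsilon$-WSNE of any $m\times n$ game with $poly(m,n,\log\frac1\epsilon)$ best response queries. We are not aware of an earlier bound of this kind.

\subsection{Related Work}

The closest work is \cite{GM}, and we know of no other proof of its theorems. Letchford, Conitzer and Munagala \cite{LCM} learn best response regions in Stackelberg games, under assumptions on the precision of payoffs and the volume of regions. Grebennikov et al.\ \cite{GIMMM} obtain an $O(\log^2\frac1\epsilon)$ query bound for rent division among three tenants with convex preference sets, where the aim is to find one point rather than to label the simplex.

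Kovalev \cite{Kov} proved that the complement of $N$ convex sets in $\R^d$ has at most $\sum_{i\le d}\binom Ni$ connected components. Other proofs were given by Aronov et al.\ \cite{ACDG} and by Bei, Chen and Zhang \cite{BCZ}, who used the bound to analyse an algorithm for linear programming with unknown constraints; see \cite{KP} for the history. Lemma \ref{lem:maxima} is a variant of this bound, which we prove in full by the familiar device of charging an extremum to at most $d$ constraints. Our contribution is to apply it to the learner's own hulls.

Section \ref{sec:general} uses the halving algorithm of learning theory \cite{Lit}. The idea of testing a majority-vote hypothesis by querying a small certificate appears in work of Heged\"us \cite{Heg} and of Hellerstein et al.\ \cite{HPRW}. In our setting the certificate comes from a fixed point.

\section{Preliminaries and Notation}

Let $\Delta^m=\{x\in\R^m : x\ge0,\ \sum_i x_i\le1\}$, let $[n]=\{1,\dots,n\}$, and write $\binom N{\le d}=\sum_{i=0}^d\binom Ni$. Logarithms have base 2, and $0<\epsilon\le1$. Distances are measured in the $\ell_1$ norm unless stated otherwise, and $\dist(x,\emptyset)=\infty$.

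We use three textbook facts about convexity and linear programming (for the last two, see \cite{Sch}).
\begin{itemize}
\item \emph{Separation.} If $K\subseteq\R^d$ is open and convex and $z\notin K$, then some vector $a$ satisfies $a\cdot(x-z)>0$ for all $x\in K$.
\item \emph{Farkas--Carath\'eodory.} Let $c,a_1,\dots,a_N\in\R^d$. If $c\cdot w\le0$ whenever $a_j\cdot w\le0$ for all $j$, then $c$ is a non-negative combination of at most $d$ of the $a_j$.
\item \emph{Basic solutions.} If a non-empty bounded polyhedron is defined by $\lambda\ge0$ and $n$ linear equations, then every affine function attains its minimum over it at a point with at most $n$ non-zero coordinates.
\end{itemize}

\subsection{Query Oracles and \texorpdfstring{$\epsilon$}{epsilon}-close Labellings}

\begin{definition}[Empirical Polytopes and $\epsilon$-close Labellings]
An \emph{oracle} is any function $Q:\Delta^m\to[n]$. At any moment, the \emph{empirical polytope} $\hat P_i$ is the convex hull of the points queried so far with answer $i$. The empirical polytopes form an \emph{$\epsilon$-close labelling} if every point of $\Delta^m$ is within Euclidean distance $\epsilon$ of one of them.
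\end{definition}

This includes the lexicographic and adversarial oracles of \cite{GM}. For those oracles there are convex regions $P_1,\dots,P_n$ with $x\in P_{Q(x)}$ for all $x$, and hence $\hat P_i\subseteq P_i$ at all times.

\begin{definition}[Covered Sets]
For $r>0$, let $K_i(r)=\{x\in\R^m:\dist(x,\hat P_i)<r\}$. A point or set is \emph{$r$-covered} if it lies in $K_1(r)\cup\dots\cup K_n(r)$.
\end{definition}

Each $K_i(r)$ is open and convex, and it can only grow as more queries are made. Since $\|\cdot\|_2\le\|\cdot\|_1$, we have an $\epsilon$-close labelling as soon as $\Delta^m$ is $\epsilon$-covered.

\section{Binary Search in Constant Dimension}

To cover a simplex it is enough to cover a finely spaced family of parallel cross-sections. We visit these in the order $0,1,\frac12,\frac14,\frac34,\dots$ and skip any that are already covered. The next lemma will show that few of them remain to be covered at each scale.

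\subsection{Necessary Machinery}

\begin{lemma}\label{lem:maxima}
Let $K_1,\dots,K_N\subseteq\R^d$ be open and convex, let $U=\R^d\setminus\bigcup_jK_j$, and let $h$ be an affine function. Then $h$ takes at most $\binom N{\le d}$ distinct values at its local maxima on $U$.
\end{lemma}

\begin{proof}
Let $c$ be the gradient of $h$, and let $z\in U$ be a local maximum, not necessarily strict. Put $I=\{j: z\in\overline{K_j}\}$. For each $j\in I$, choose $a_j$ with $a_j\cdot(x-z)>0$ on $K_j$.

Suppose that $a_j\cdot w\le0$ for all $j\in I$, and let $s>0$ be small. The point $z+sw$ avoids $K_j$ for $j\in I$ by the choice of $a_j$, and for $j\notin I$ because $z\notin\overline{K_j}$. Thus $z+sw\in U$, and local maximality gives $c\cdot w\le0$. By Farkas--Carath\'eodory, $c=\sum_{j\in J}\lambda_ja_j$ with all $\lambda_j\ge0$, for some $J\subseteq I$ with $|J|\le d$.

The set $\bigcap_{j\in J}\overline{K_j}$ contains $z$, and each of its points $x$ satisfies
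\[
h(x)-h(z)=\sum_{j\in J}\lambda_j\,a_j\cdot(x-z)\ge0 .
\]
So $h(z)$ is the minimum of $h$ on this set, and is therefore determined by $J$. There are $\binom N{\le d}$ choices of $J$.
\end{proof}

\subsection{Specification of the Algorithm and Query Usage}

\paragraph{Terms and Notation:} Fix an integer $L\ge0$ and put $\delta=2^{-L}$. Given a simplex $S\subseteq\Delta^m$ of dimension $d\ge1$, choose a vertex $p$ and let $F$ be the opposite facet. The \emph{cross-sections} of $S$ are
\[
S^t=(1-t)F+tp,\qquad 0\le t\le1 .
\]
Thus $S^t=\{x\in S:h(x)=t\}$ for an affine function $h$. It is a simplex of dimension $d-1$ if $t<1$, and a point if $t=1$. As $\Delta^m$ has diameter at most 2, every point of $S^t$ is within $2|t-t'|$ of a point of $S^{t'}$.

\begin{algorithm}[h]
\caption{$\Cover(S)$, for a simplex $S\subseteq\Delta^m$ of dimension $d$}
\begin{algorithmic}
\IF{$S$ is $(d+1)\delta$-covered}
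  \STATE do nothing
\ELSIF{$d=0$}
  \STATE query the point $S$
\ELSE
  \STATE call $\Cover(S^0)$ and $\Cover(S^1)$
  \FOR{round $\ell=1$ to $L$}
    \STATE call $\Cover(S^t)$ for each odd multiple $t$ of $2^{-\ell}$ in $(0,1)$
  \ENDFOR
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cover}
Let $S$ have dimension $d$. Whatever queries were made earlier, $\Cover(S)$ leaves $S$ $(d+1)\delta$-covered, and the number of queries it makes is at most
\[
T(d)=(L+1)^d\prod_{i=1}^d2^{i+1}\binom{n+i}{i}.
\]
\end{lemma}

\begin{proof}
We use induction on $d$. Both claims are clear if $d=0$ or if $S$ is already $(d+1)\delta$-covered. Otherwise, the recursive calls leave $S^t$ $d\delta$-covered for every multiple $t$ of $\delta$ in $[0,1]$. Every point of $S$ is within $\delta$ of one of these cross-sections, which proves the first claim.

Now fix a round $\ell$, and let $U$ be the compact set of points of $S$ that are not $d\delta$-covered when the round begins. Identify the affine hull of $S$ with $\R^d$. There, $U$ is the complement of $n+d+1$ open convex sets: the traces of the $n$ sets $K_i(d\delta)$, and the $d+1$ open half-spaces beyond the facets of $S$.

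If the call on $S^t$ in this round makes a query, then $S^t$ meets $U$. On the other hand, the cross-sections at $t\pm2^{-\ell}$ miss $U$, because they were handled before this round. Hence the maximum of $h$ on the non-empty compact set
\[
\{x\in U: |h(x)-t|\le2^{-\ell}\}
\]
lies in the open interval $(t-2^{-\ell},t+2^{-\ell})$, and so it is attained at a local maximum of $h$ on $U$. These intervals are disjoint for the different values of $t$ in the round. By Lemma \ref{lem:maxima}, the number of calls in the round that make a query is at most
\[
\binom{n+d+1}{\le d}\le2^{d+1}\binom n{\le d}\le2^{d+1}\binom{n+d}d=:b .
\]
Including $S^0$ and $S^1$, at most $2+bL\le b(L+1)$ recursive calls make queries. Each makes at most $T(d-1)$, and $b(L+1)T(d-1)=T(d)$.
\end{proof}

\begin{theorem}\label{thm:dim}
For $m\ge1$ and any oracle $Q:\Delta^m\to[n]$, we can make $\Delta^m$ $\epsilon$-covered, and so compute an $\epsilon$-close labelling, with at most
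\[
\left(\prod_{i=1}^m\binom{n+i}i\right)2^{m(m+3)/2}\log^m\left(\frac{8m}\epsilon\right)
\]
queries. For constant $m$ this is $O(n^{m(m+1)/2}\log^m\frac2\epsilon)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:cover} to $\Delta^m$ with $L=\lceil\log\frac{m+1}\epsilon\rceil$. Then $(m+1)\delta\le\epsilon$ and $L+1\le\log\frac{8m}\epsilon$.
\end{proof}

The explicit bound in \cite{GM} is $\big(\prod_{i=1}^m(\binom{n+i}i+2n)\big)\,2^{2m^2}\log^m(170nm^{5/2}/\epsilon)$. Each of our three factors is at most its counterpart there.

\section{A Constant Number of Regions}

When $n$ is small there is no need to query the interior of the simplex, because covering its faces of dimension at most $n-1$ covers all of it.

\subsection{Reduction to Faces and Query Usage}

\begin{lemma}\label{lem:faces}
If every face of $\Delta^m$ with at most $n$ vertices is $r$-covered, then $\Delta^m$ is $r$-covered.
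\end{lemma}

\begin{proof}
Suppose that $z\in\Delta^m$ is not $r$-covered. For each $i\in[n]$, choose $a_i$ with $a_i\cdot(x-z)>0$ on $K_i(r)$. Consider the linear program
\[
\text{minimise } a_n\cdot(x-z)\quad\text{subject to}\quad x\in\Delta^m,\quad a_i\cdot(x-z)=0\ \text{ for } i<n .
\]
Since $z$ is feasible, every optimal $x$ has $a_i\cdot(x-z)\le0$ for all $i\in[n]$, and so is not $r$-covered. In barycentric coordinates the constraints are non-negativity and $n$ equations, one of which says that the coordinates sum to 1. Some optimal $x$ therefore has at most $n$ non-zero barycentric coordinates. It lies in a face with at most $n$ vertices, a contradiction.
\end{proof}

\begin{theorem}\label{thm:reg}
For constant $n$ and any oracle $Q:\Delta^m\to[n]$, we can make $\Delta^m$ $\epsilon$-covered, and so compute an $\epsilon$-close labelling, with $O(m^n\log^{n-1}\frac2\epsilon)$ queries.
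\end{theorem}

\begin{proof}
Take $L=\lceil\log\frac n\epsilon\rceil$ and run \Cover{} on each of the $O(m^n)$ faces with at most $n$ vertices. By Lemma \ref{lem:cover}, each run makes $O((L+1)^{n-1})$ queries and leaves its face $\epsilon$-covered. Now apply Lemma \ref{lem:faces}.
\end{proof}

\subsection{Optimality of the Exponent}

The next result justifies the correction mentioned in the introduction. It is not used elsewhere.

\begin{proposition}\label{prop:lower}
Let $m\ge n$ and $\epsilon\le(n+1)^{-4}$. There are $n$ linear functions on $\Delta^m$ such that, if the oracle always names one of largest value, any $\epsilon$-close labelling requires at least $\lfloor m/n\rfloor^n$ queries.
\end{proposition}

\begin{proof}
Take $n$ disjoint blocks of $\lfloor m/n\rfloor$ coordinates, and let $P_i$ be the set of points at which block $i$ has the largest sum. Choose one coordinate $j_g$ from each block $g$. The point $y=\frac1n\sum_ge_{j_g}$ is within Euclidean distance $\epsilon$ of some $\hat P_i$. Put
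\[
s(x)=1-\sum_{g\ne i}x_{j_g},\qquad f(x)=\sum_{g=1}^n\big(s(x)-x_{j_g}\big).
\]
On $P_i$, the number $s(x)$ is at least the sum of block $i$, and hence at least each $x_{j_g}$. So on $P_i$ every term of $f$ is non-negative, and $s(x)\ge\frac1n$.

The affine function $f$ vanishes at $y$, and its gradient has Euclidean norm at most $(n+1)\sqrt n$. Thus $f<\frac1{n(n+1)}$ at some point of $\hat P_i$, and therefore at some queried point $x\in P_i$. This point has $x_{j_g}\ge s(x)-f(x)>\frac1{n+1}$ for all $g$. At most $n$ coordinates of $x$ can exceed $\frac1{n+1}$, so different choices of $(j_1,\dots,j_n)$ need different queries.
\end{proof}

\section{Games and Best Responses}

Consider an $m\times n$ bimatrix game with payoffs in $[0,1]$. We assume $m,n\ge2$, as otherwise one query finds an exact equilibrium. Dropping one coordinate identifies the mixed strategies of the row and column players with $\Delta^{m-1}$ and $\Delta^{n-1}$. We write $\supp u$ for the set of pure strategies to which $u$ gives positive probability.

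\begin{definition}[Best Response Queries and $\epsilon$-WSNE]
An \emph{adversarial best response query} specifies a mixed strategy of one player, and returns an arbitrary pure best response of the other. A pure strategy is an \emph{$\epsilon$-best response} if its payoff is within $\epsilon$ of that of a best response. A profile $(u,v)$ is an \emph{$\epsilon$-WSNE} if every $i\in\supp u$ is an $\epsilon$-best response to $v$ and every $j\in\supp v$ is an $\epsilon$-best response to $u$.
\end{definition}

The payoff of a pure strategy is an affine function of the opponent's mixed strategy, with coefficients in $[-1,1]$. It is therefore 1-Lipschitz, and so
\begin{equation}\label{eq:lip}
\text{a best response to $x$ is an $\epsilon$-best response to every $x'$ with $\|x-x'\|_1\le\epsilon/2$.}
\end{equation}

\subsection{From Labellings to Equilibria}

The following is the fixed-point argument of \cite{GM}, with a distance threshold in place of Voronoi regions. It uses Kakutani's theorem \cite{Kak}: if a correspondence $\Phi$ from a non-empty compact convex subset of $\R^d$ to itself has a closed graph and non-empty convex values, then $x\in\Phi(x)$ for some $x$.

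\begin{lemma}\label{lem:fixed}
Let $C_1,\dots,C_n\subseteq\Delta^{m-1}$ and $R_1,\dots,R_m\subseteq\Delta^{n-1}$ be compact. Suppose that every point of $\Delta^{m-1}$ is within $\epsilon/2$ of some $C_j$, and every point of $\Delta^{n-1}$ is within $\epsilon/2$ of some $R_i$. Then there is a profile $(u,v)$ such that
\begin{equation}\label{eq:fixed}
\dist(v,R_i)\le\epsilon/2\ \text{ for all } i\in\supp u,\qquad
\dist(u,C_j)\le\epsilon/2\ \text{ for all } j\in\supp v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(u,v)$ consist of the profiles $(u',v')$ with $\supp u'\subseteq\{i:\dist(v,R_i)\le\epsilon/2\}$ and $\supp v'\subseteq\{j:\dist(u,C_j)\le\epsilon/2\}$. This set is non-empty and convex. The graph of $\Phi$ is defined by the closed conditions ``$u'$ gives $i$ probability zero, or $\dist(v,R_i)\le\epsilon/2$'' and their analogues for the column player. Kakutani's theorem gives a fixed point, which satisfies \eqref{eq:fixed}.
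\end{proof}

\begin{theorem}\label{thm:game}
For constant $n$, an $\epsilon$-WSNE of an $m\times n$ game can be computed with $O\big(m^{\max(n,\binom n2)}\log^{n-1}\frac2\epsilon\big)$ adversarial best response queries.
\end{theorem}

\begin{proof}
The column player's responses form an oracle on $\Delta^{m-1}$ with $n$ labels, and the row player's responses form an oracle on $\Delta^{n-1}$ with $m$ labels. Make both simplices $\epsilon/2$-covered, using Theorem \ref{thm:reg} for the first and Theorem \ref{thm:dim} for the second. This takes the stated number of queries.

Let $C_j$ and $R_i$ be the resulting empirical polytopes. Since payoffs are affine, $j$ is a best response throughout $C_j$, and $i$ is a best response throughout $R_i$. By \eqref{eq:lip}, any profile satisfying \eqref{eq:fixed} is an $\epsilon$-WSNE. Such a profile exists by Lemma \ref{lem:fixed}. It can be found without further queries, because for each choice of permitted supports, \eqref{eq:fixed} is a linear feasibility problem.
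\end{proof}

\paragraph{Running time.} As in \cite{GM}, the algorithms so far can also be run in polynomial time when the relevant parameter is constant. In constant dimension, each $K_i(r)$ is the interior of a polytope with polynomially many facets. The set $h(U)$ in Lemma \ref{lem:cover} can be computed from the arrangement of the facet hyperplanes, and a round need only visit its at most $b$ values of $t$ in $h(U)$. In Theorem \ref{thm:reg} we treat each face separately, inside a coordinate subspace of dimension at most $n$. In Theorem \ref{thm:game}, an arrangement in $\Delta^{n-1}$ lists the polynomially many sets $\{i:\dist(v,R_i)\le\epsilon/2\}$, and it suffices to try each as the permitted row support, together with each subset of $[n]$.

\section{A Brief Extension to General Bimatrix Games}\label{sec:general}

To verify that the profile in Lemma \ref{lem:fixed} is an equilibrium, we need the labels of only $m+n$ points. So instead of learning a labelling we may guess one, and test the guess at those points. This removes the restriction on $n$, though it gives no polynomial bound on running time.

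\begin{theorem}\label{thm:general}
An $\epsilon$-WSNE of any $m\times n$ game can be computed with $O\big(m^2n^2(m+n)^2\log\frac{m+n}\epsilon\big)$ adversarial best response queries.
\end{theorem}

\begin{proof}
Let $q=\lceil2(m+n)/\epsilon\rceil$. Call a mixed strategy of either player a \emph{grid point} if its coordinates are multiples of $1/q$. Rounding down shows that every mixed strategy is within $\epsilon/2$ of a grid point. Regard games as points of $[0,1]^D$, where $D=2mn$. For each grid point $x$ and each pair of distinct pure replies, the condition that the two replies earn equal payoffs against $x$ defines a hyperplane in $\R^D$. The number of these hyperplanes is $H\le(m+n)^2(q+1)^{m+n}$.

\emph{The guess.} Let $V$ be the polytope of games consistent with the answers so far; it contains the true game. The hyperplanes that do not contain $V$ divide $\R^D$ into at most $\binom H{\le D}\le(H+1)^D$ open regions \cite[Section 6.1]{Mat}. Call the non-empty intersections of these regions with $V$ \emph{cells}. There is at least one cell, since each of these hyperplanes meets $V$ in a set of lower dimension.

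Call two replies \emph{equivalent at $x$} if they earn equal payoffs against $x$ in every game of $V$. Throughout a cell, the replies to a grid point $x$ are ranked in the same way, with ties exactly between equivalent replies. So the best responses to $x$ form one equivalence class, and we say that the cell \emph{votes} for this class. Let $g(x)$ be a member of a class with the most votes.

\emph{The test.} Apply Lemma \ref{lem:fixed}, where $C_j$ is the set of row grid points with $g(x)=j$ and $R_i$ is the set of column grid points with $g(x)=i$. For each $j\in\supp v$, query a point of $C_j$ within $\epsilon/2$ of $u$. For each $i\in\supp u$, query a point of $R_i$ within $\epsilon/2$ of $v$. If the answer at every such point $x$ is equivalent to $g(x)$, then each $g(x)$ is a true best response to $x$. In that case $(u,v)$ is an $\epsilon$-WSNE by \eqref{eq:lip}, and we stop. Otherwise we update $V$ and guess again.

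\emph{The count.} In a failed test, some answer belongs to a class that received at most half of the votes. If the update does not lower $\dim V$, then the affine hull of $V$ is unchanged, and so are the regions. Only cells that voted for that class can meet the new $V$, so the number of cells falls by at least half. Hence at most $1+D\log(H+1)$ tests begin with any given value of $\dim V$. The total number of queries is at most $(m+n)(D+1)(1+D\log(H+1))$, and $\log(H+1)=O((m+n)\log\frac{m+n}\epsilon)$.
\end{proof}

For constant $n\ge2$ this bound is $O(m^4\log\frac m\epsilon)$. It therefore gives a second proof of the equilibrium theorem of \cite{GM}, one that does not use Theorems \ref{thm:dim} and \ref{thm:reg}.

\section{Conclusion and Future Directions}

The labelling theorems of \cite{GM} follow from two properties of open convex sets: the complement of few of them has few local maximum values in any direction, and $n$ of them cover a simplex once they cover its faces with at most $n$ vertices. Both properties are applied to the learner's hulls, so the oracle may be arbitrary.

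Proposition \ref{prop:lower} determines the exponent of $m$ in Theorem \ref{thm:reg}. We do not know the best exponent of $n$ in Theorem \ref{thm:dim}, or the best power of $\log\frac1\epsilon$ in either theorem. It would also be interesting to know whether a polynomial query bound as in Theorem \ref{thm:general} can be attained in polynomial time, given a subroutine that solves explicitly specified bimatrix games.

\end{document}
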